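\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\head}[1]{\vskip 0.4cm\noindent{\bf #1}\ \ }
\newcommand{\pf}{\vskip 0.1cm\noindent{\sc Proof.}\ \ }
\newcommand{\done}{\hskip 1cm\#}

\begin{document}
\title{Dimension Estimates of Holomorphic\\ Functions and Mixed Curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $M^n$ be a complete K\"ahler manifold of complex dimension $n$. Suppose that its $k$-Ricci curvature is nonnegative for some $2\le k\le n$, or more generally that $\Ric+\beta H\ge0$ for some $\beta>-1$, where $H$ is the holomorphic sectional curvature. We prove that the space $\OO_d(M^n)$ of holomorphic functions with growth order at most $d$ satisfies
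$$\dim_{\C}\OO_d(M^n)\le C(n,\beta)(1+d)^n .$$
We also prove that the volume is doubling and has at most Euclidean growth, and that $\OO_d(M^n)=\C$ for $d<1$. The exponents are sharp, and all of these conclusions fail for $\beta=-1$.
\end{abstract}

\section{Introduction}

This paper concerns holomorphic functions on complete K\"ahler manifolds whose curvature is nonnegative in an intermediate sense. On $\C^n$, an entire function with growth order at most $d$ is a polynomial of degree at most $d$. On a complete manifold with nonnegative Ricci curvature, Yau [21] and Cheng--Yau [9] proved that harmonic functions of sublinear growth are constant. Colding and Minicozzi [12] then answered a question of Yau by showing that the harmonic functions of any fixed polynomial growth form a finite dimensional space.

On a K\"ahler manifold one expects the number of holomorphic functions to be governed by the complex dimension. Let $M^n$ be a complete connected K\"ahler manifold of complex dimension $n$, with distance $r(x,y)$ and a base point $o$. For $d\ge0$ put
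$$\OO_d(M^n)=\{f\ \text{holomorphic}:\ |f(x)|\le C_f(1+r(o,x))^d\ \text{on }M^n\}.$$
Estimates for this space are known under two curvature conditions, neither of which implies the other. Liu [16] treated the holomorphic sectional curvature $H$ by his three circle theorem, and his result contains the earlier ones for bisectional curvature. He asked in [17] for an estimate of the same order under a Ricci curvature assumption, and Wang [20] recently proved one.

\head{Theorem 1.1}(Liu [16], Wang [20]) {\sl Let $M^n$ be a complete noncompact K\"ahler manifold. If $H\ge0$, then $\dim_\C\OO_d(M^n)\le\dim_\C\OO_d(\C^n)$. If $\Ric\ge0$, then $\dim_\C\OO_d(M^n)\le C(n)(1+d)^n$.}
\vskip 0.4cm

These two conditions are the ends of a scale introduced by Ni [19]. One writes $\Ric_k\ge0$ if the curvature tensor, restricted to any $k$-dimensional complex subspace of a tangent space, has nonnegative Ricci curvature. Thus $\Ric_1=H$ and $\Ric_n=\Ric$. Averaging over the subspaces which contain a given vector shows that $\Ric_k\ge0$ implies
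$$(k-1)\Ric+(n-k)H\ge0 .$$
Linear combinations of this kind were studied by Chu, Lee and Tam [10] under the name of mixed curvature, and Chu, Lee and Zhu [11] proved a splitting theorem for them.

We consider Yau's finite dimensionality question for holomorphic functions in the range $1<k<n$. As far as we know it has been open in this range, as have the Liouville theorem and the existence of any upper bound for the volume growth. Neither the three circle theorem nor the Laplacian comparison theorem is available. Our assumption throughout is that, for some constant $\beta>-1$,
$$\Ric(v,v)+\beta H(v)\ge0\quad\text{for all unit tangent vectors }v,\eqno(1.1)$$
where $H(v)$ is the sectional curvature of the plane spanned by $v$ and $Jv$. The main result is the following.

\head{Theorem 1.2}{\sl Let $M^n$ be a complete K\"ahler manifold satisfying (1.1). Then
$$\dim_\C\OO_d(M^n)\le C(n,\beta)(1+d)^n\quad\text{for all }d\ge0 .$$
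In particular, $\dim_\C\OO_d(M^n)\le C(n)(1+d)^n$ if $\Ric_k\ge0$ for some $2\le k\le n$.}
\vskip 0.4cm

Together with Liu's theorem this gives the sharp order of growth for every $k$. The case $\beta=0$ is Wang's theorem. Our second result replaces the Bishop--Gromov comparison.

\head{Theorem 1.3}{\sl Let $M^n$ be a complete K\"ahler manifold satisfying (1.1). There is a constant $C=C(n,\beta)$ such that for all $x\in M^n$ and $R>0$,
$$Vol(B(x,2R))\le C\,Vol(B(x,R)),\qquad Vol(B(x,R))\le CR^{2n}.$$}

The third result is the Liouville theorem with its sharp exponent.

\head{Theorem 1.4}{\sl Let $M^n$ be a complete K\"ahler manifold satisfying (1.1). Then $\OO_d(M^n)=\C$ for $0\le d<1$.}
\vskip 0.4cm

The flat space $\C^n$ shows that the exponents in these theorems are optimal. The value $\beta=-1$ cannot be included. Indeed, take the product of the disc of curvature $-1$ with $\mathbb P^{n-1}$ of holomorphic sectional curvature $1$, where $n\ge2$. If the second component of a unit vector has squared length $y$, then $\Ric-H=y(\frac n2-1)\ge0$ on that vector. This manifold has exponential volume growth and infinitely many independent bounded holomorphic functions. In Section 3 we show that for $n\ge2$ and $\beta\ne0$, condition (1.1) allows both $\Ric$ and $H$ to be unbounded below.

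Our constants are not the Euclidean ones. We do not decide whether (1.1) implies $\dim_\C\OO_d(M^n)\le\dim_\C\OO_d(\C^n)$ for integers $d$.

Condition (1.1) controls Jacobi fields in the interior of a minimizing geodesic, but not near its ends. The ends are also controlled if the complex Hessian of the squared distance is bounded below there. This happens wherever a quasi-plurisubharmonic function touches the squared distance from below. The main point of the paper is that such contact points fill a definite fraction of the volume, because they carry the Monge--Amp\`ere mass of an envelope.

The description of this mass by the contact set goes back to Bedford--Taylor [3] and Berman [4]. Our Lemma 3.1 adapts the Alexandrov--Bakelman--Pucci argument of Cabr\'e [6]. The use of balanced bases to count holomorphic functions is due to Wang [20]. We combine it with a choice of scale as in [12] and an average over segments as in Cheeger--Colding [8].

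Section 2 contains the estimate for contact sets and the doubling property. Theorems 1.2 and 1.3 are proved in Section 3, and Theorem 1.4 in Section 4.

\section{Contact Sets and Volume Doubling}

From now on $M^n$ is complete and satisfies (1.1). This condition is preserved by scaling the metric. Unless otherwise indicated, positive constants $C$ and $c$ depend only on $n$ and $\beta$. We write $|E|$ for the volume of a set $E$, $V(x,R)=|B(x,R)|$ and $r_x=r(x,\cdot)$.

Let $\omega$ be the K\"ahler form and $d^c=\sqrt{-1}(\bar\partial-\partial)$. For a real $(1,1)$-form $\theta$ put $\theta(v)=\theta(v,Jv)$, and let $\tr\theta$ be the sum of its values on a unitary basis. Then
$$dd^ch(v)=\Hess h(v,v)+\Hess h(Jv,Jv),$$
so that $\tr dd^ch=\Delta h$. We also have $dh\wedge d^ch\le|\nabla h|^2\omega$. For a unit vector $v$ define
$$\tr_v\theta=\tr\theta+\beta\,\theta(v),\qquad N=\tr_v\omega=n+\beta,\qquad a=\min\{1,1+\beta\}.$$
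Note that $a>0$ and that $\tr_v\theta\ge a\tr\theta$ whenever $\theta\ge0$.

Let $\gamma:[0,1]\to M^n$ be a geodesic and $v$ a parallel unit field with $\gamma'=|\gamma'|v$. In a parallel orthonormal frame, a {\it Jacobi tensor} will mean a $2n\times2n$ matrix solution $Y$ of the Jacobi equation $Y''+R_\gamma Y=0$ for which $Y^TY'$ is symmetric. Where $Y$ is invertible, the matrix $S=Y'Y^{-1}$ is symmetric, and we set
$$Q=\tr S+\beta\langle Sv,v\rangle+\beta\langle SJv,Jv\rangle .$$
If $S=\Hess h$ at a point, then $Q=\tr_vdd^ch$ there.

\head{Lemma 2.1}{\sl (i) Suppose $Y$ is invertible on $[t_1,t_2]$ and $Q(t_1)-Q(t_2)\le b$. Then $\|Y(t)Y(t')^{-1}\|\le e^{\sqrt{b/a}}$ for all $t,t'\in[t_1,t_2]$.

(ii) If $Y(0)=0$, $Y'(0)=I$ and $Y$ is invertible on $(0,t]$, then $Q(t)\le2N/t$.

(iii) Let $\gamma$ be a minimizing geodesic from $x$ to $z$, with midpoint $p$. Then $r_p^2$ is smooth near $x$ and $z$, and at both points
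$$\tr_vdd^cr_p^2\le4N.\eqno(2.1)$$}
\pf Choose a parallel orthonormal frame $e_1=v$, $e_2=Jv$, $e_3,\dots,e_{2n}$. Put $a_1=a_2=1+\beta$ and $a_i=1$ for $i>2$. The Riccati equation $S'+S^2+R_\gamma=0$ gives
$$Q'=-\sum_ia_i|Se_i|^2-|\gamma'|^2\big(\Ric(v,v)+\beta H(v)\big)\le-\sum_ia_i|Se_i|^2 .$$
In the situation of (i) we obtain $a\int_{t_1}^{t_2}|S|^2\le b$. Hence $\int_{t_1}^{t_2}|S|\le\sqrt{b/a}$, and (i) follows from $Y'=SY$.

Since $\sum a_i=2N$, the Cauchy--Schwarz inequality also gives $Q'\le-Q^2/(2N)$. This implies (ii). For the tensor in (ii) we have $2tS(t)=\Hess r^2_{\gamma(0)}$ before the cut point. Applying this to the two halves of $\gamma$, each starting from $p$, proves (iii).\done
\vskip 0.3cm

We call a smooth function $h$ an {\it upper support} of $F$ at $z$ if $h\ge F$ near $z$ and $h(z)=F(z)$. In the notation of (iii),
$$r(x',z')^2\le2r_p(x')^2+2r_p(z')^2,\quad\text{with equality at }(x',z')=(x,z).\eqno(2.2)$$
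This supplies upper supports for the squared distance, also on the cut locus.

The next proposition involves no curvature assumption. It will be applied to $M^n$ and to $M^n\times M^n$.

\head{Proposition 2.2}{\sl Given an integer $m\ge1$ and numbers $r_0,A>0$ and $\Lambda\ge m$, there is a constant $C_0=C_0(m,r_0,A,\Lambda)$ with the following property. Let $(X^m,\omega)$ be a complete K\"ahler manifold, and let $B(s)$ denote the balls about a fixed point. Let $L\ge C_0$ and let $F:B(L+1)\to[-A,0]$ be continuous. Assume that at every point $z$ with $F(z)<0$ there are an upper support $h$ and a linear functional $\ell$ on the real $(1,1)$-forms at $z$ such that
$$\ell(\omega+dd^ch)\le\Lambda,\qquad\ell(\theta)\ge\tr\theta\quad\text{for all }\theta\ge0.\eqno(2.3)$$
Then there is a Borel set $\Gamma\subset B(L)\cap\{F<0\}$ with
$$|\{F<0\}\cap B(r_0)|\le C_0|\Gamma|+C_0e^{-L^2/C_0}|B(L)|,\eqno(2.4)$$
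such that every upper support $h$ of $F$ at a point $z\in\Gamma$ satisfies $\omega+dd^ch\ge0$ at $z$.}
\pf A function $u$ is called $\omega$-psh if its sum with each local potential of $\omega$ is plurisubharmonic. Write $\omega_u=\omega+dd^cu$. We use the Bedford--Taylor calculus of bounded plurisubharmonic functions, including integration by parts and the Cauchy--Schwarz inequality. We also use the following standard facts (see [3] and [15]).

(a) The measure $\omega_u^m$ is weakly continuous under uniform convergence of $u$.

(b) If $u$ is the largest $\omega$-psh function below a bounded continuous function $F$, then $\omega_u^m=0$ on the open set $\{u<F\}$. This follows by balayage in small balls.

(c) If $u_1\le u_2$ are bounded plurisubharmonic functions, then $(dd^cu_1)^m\le(dd^cu_2)^m$ on $\{u_1=u_2\}$. This is a case of Demailly's inequality for a maximum.

In this proof the constants depend on $m,r_0,A,\Lambda$. Let $u$ be the largest $\omega$-psh function on $B(L)$ with $u\le F$. Then $-A\le u\le0$. Put $\Gamma=\{u=F<0\}$. An upper support of $F$ at $z\in\Gamma$ is also an upper support of $u$, so the submean inequality on small discs gives $\omega+dd^ch\ge0$ at $z$.

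We first claim that
$$\omega_u^m\le(\Lambda+2)^m\omega^m.\eqno(2.5)$$
At a point where $F=0$, condition (2.3) holds with $h=0$ and $\ell=\tr$. Fix $\epsilon>0$ and $z\in\overline{B(L)}$. Extend $\ell$ near $z$ by means of a unitary frame. Add to $h$ a small multiple of the squared coordinate distance from $z$, restrict to a small ball $U_z$, and subtract a small constant. We obtain a smooth function $h_z$ on $\overline U_z$ with
$$h_z(z)<F(z),\qquad h_z>F\ \text{on }\partial U_z,\qquad h_z\ge F-\epsilon,$$
and with $\ell(\omega+dd^ch_z)\le\Lambda+1$. In particular, $\omega+dd^ch_z\le(\Lambda+1)\omega$ at every point where this form is nonnegative.

Finitely many of the sets $U_z\cap\{h_z<F\}$ cover $\overline{B(L)}$. Index them by $i$ and put $F_\epsilon(y)=\min\{h_i(y):y\in U_i\}$. Then $F-\epsilon\le F_\epsilon<F$. The function $F_\epsilon$ is continuous, because $h_i$ does not attain the minimum near $\partial U_i$. Its envelope $u_\epsilon$ satisfies $|u_\epsilon-u|\le\epsilon$.

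By (b), the measure $\omega_{u_\epsilon}^m$ is carried by the union of the sets $K_i=U_i\cap\{u_\epsilon=h_i\}$. On $K_i$ we have $\omega+dd^ch_i\ge0$, so $h_i$ is $2\omega$-psh near $K_i$. Now (c) gives
$$\omega_{u_\epsilon}^m\le(2\omega+dd^cu_\epsilon)^m\le(2\omega+dd^ch_i)^m\le(\Lambda+2)^m\omega^m\quad\text{on }K_i .$$
Letting $\epsilon\to0$ and using (a), we obtain (2.5).

We next bound the mass from below. Put $\mu_j=\omega_u^j\wedge\omega^{m-j}$, and $T_j=\omega_u^j\wedge\omega^{m-1-j}$ for $j<m$. Let $\Phi(y,t)$ be smooth on $B(L)\times[-A,0]$ with compact support. Suppose that $|\nabla_y\Phi|^2\le4|\Phi_t|\Psi$ for a bounded Borel function $\Psi\ge0$. Below, these functions are evaluated at $t=u(y)$. Integration by parts gives
$$\int\Phi\,(d\mu_{j+1}-d\mu_j)=-\int\Phi_t\,du\wedge d^cu\wedge T_j-\int d_y\Phi\wedge d^cu\wedge T_j .$$
By Cauchy--Schwarz, the last integral is at most $\int|\Phi_t|\,du\wedge d^cu\wedge T_j+\int\Psi\,d\mu_j$ in absolute value. Therefore
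$$\int\Phi\,d\mu_{j+1}\le\int(\Phi+\Psi)\,d\mu_j\quad\text{if }\Phi_t\ge0,\eqno(2.6)$$
$$\int\Phi\,d\mu_{j+1}\ge\int(\Phi-\Psi)\,d\mu_j\quad\text{if }\Phi_t\le0.\eqno(2.7)$$

In (2.6) take $\Phi=\chi^2(t+2A)$ and $\Psi=4A^2|\nabla\chi|^2$, where $\chi$ is a cutoff function. This gives $\mu_{j+1}(B(s))\le C\mu_j(B(s+1))$ for $s+1\le L$. Hence
$$\mu_j(B(L-m))\le C|B(L)|,\qquad0\le j\le m.\eqno(2.8)$$

In (2.7) we use a Gaussian weight as in Aronson's heat kernel estimates [1], with $-u$ in the role of time. Let $r$ be the distance from the center. Choose a smooth function $\rho\ge0$ with $\rho=0$ on $B(r_0)$, $\rho\ge r-r_0-1$ and $|\nabla\rho|\le2$. For large $L$, choose a cutoff $0\le\chi\le1$ which equals $1$ on $B(L/2)$, has compact support in $B(L-m)$, and satisfies $|\nabla\chi|\le1$. We may assume that $\rho\ge L/4\ge1$ on the support of $\nabla\chi$. For $0<\delta<1$ put
$$\tau=\delta-t,\qquad E=\frac{-t}{\tau}\exp\Big(-\frac{\rho^2}{16\tau}\Big),\qquad\Phi=\chi^2E .$$
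Then
$$-\Phi_t\ge\frac{\chi^2E\rho^2}{16\tau^2},\qquad|\nabla_y\Phi|^2\le\chi^2E^2\Big(8|\nabla\chi|^2+\frac{\chi^2\rho^2}{8\tau^2}\Big).$$
So we may take
$$\Psi=\frac12\Phi+32\tau^2E\,\frac{|\nabla\chi|^2}{\rho^2},$$
where the last term is read as zero off the support of $\nabla\chi$. Since $\tau\le A+1$, that term is at most $Ce^{-cL^2}$. Applying (2.7) for $j=0,\dots,m-1$ and using (2.8), we get
$$\int\Phi\,\omega^m\le2^m\int\Phi\,\omega_u^m+Ce^{-cL^2}|B(L)| .$$
Here $0\le\Phi\le1$, and $\Phi=0$ where $u=0$. By (b) and (2.5), the integral on the right is at most $C|\Gamma|$. As $\delta\to0$, the function $\Phi$ tends to $1$ on $B(r_0)\cap\{u<0\}$, and this set contains $B(r_0)\cap\{F<0\}$. Fatou's lemma now gives (2.4).\done

\head{Lemma 2.3}{\sl There is a constant $C_1=C_1(n,\beta)$ such that $V(x,3R)\le C_1V(x,R)$ for all $x\in M^n$ and $R>0$.}
\pf Put $q=1+2N/(1+\beta)$ and choose $K$ with $4(1+\beta)K>9^qN$. Define an increasing concave function $\psi$ on $[0,\infty)$ by
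$$\psi(9)=0,\qquad\psi'(s)=K\min\{1,s^{-q}\},$$
and let $F=\min\{\psi(r_x^2),0\}$. Then $\{F<0\}=B(x,3)$.

Given $z\in B(x,3)$, let $p$ be the midpoint of a minimizing geodesic from $x$ to $z$. By (2.2), $h=2r_p(x)^2+2r_p^2$ is an upper support of $r_x^2$ at $z$. Composing $h$ with a tangent line of $\psi$ gives an upper support of $F$. By (2.1) it satisfies (2.3) with $\ell=a^{-1}\tr_v$ and a constant $\Lambda(n,\beta)$. So Proposition 2.2 applies with $r_0=3$.

Suppose that $s=r_x(z)^2$ lies in $(1,9)$. Then $\psi(h)$ is also an upper support of $F$ at $z$. Since $\nabla h=2\sqrt s\,v$ at $z$,
\begin{align*}
\tr_v(\omega+dd^c\psi(h))&\le N+8N\psi'(s)+4(1+\beta)s\psi''(s)\\
&=N-4(1+\beta)Ks^{-q}<0 .
\end{align*}
Thus $z\notin\Gamma$, and so $\Gamma\subset\overline{B(x,1)}$. Distance spheres have zero volume. After scaling, (2.4) therefore reads
$$V(x,3R)\le C_0V(x,R)+C_0e^{-L^2/C_0}V(x,LR)\eqno(2.9)$$
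for all $x$, all $R>0$ and all $L\ge C_0$, where $C_0=C_0(n,\beta)$.

We remove the last term by a point selection argument. Put $C_1=2C_0+2\cdot9^n$, and fix an integer $L\ge C_0$ with $e^{-L^2/C_0}C_1^{2L}<1$. Define
$$\varrho(y)=\sup\{R:\ V(y,3s)\le C_1V(y,s)\ \text{for all }0<s\le R\}.$$
Since $C_1>9^n$, this function has a positive lower bound on each compact set. Suppose that it is finite somewhere. Then there is a point $y$ with $R=\varrho(y)<\infty$ and $\varrho\ge R/2$ on $B(y,LR)$. Otherwise we could halve $\varrho$ repeatedly along a sequence of points which stays in a bounded set, contrary to completeness. By continuity, $V(y,3R)=C_1V(y,R)$.

For $R\le s\le LR$, choose a maximal $R/3$-separated set $\{z_i\}$ in $B(y,s-R/6)$. The balls $B(z_i,R/6)$ are disjoint and lie in $B(y,s)$. The balls $B(z_i,3R/2)$ cover $B(y,s+R)$. Since $\varrho(z_i)\ge R/2$, we obtain $V(y,s+R)\le C_1^2V(y,s)$. Consequently $V(y,LR)\le C_1^{2L}V(y,R)$. Then (2.9) gives $C_1<2C_0$, a contradiction.\done
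\vskip 0.3cm

It follows that $V(x,L)/V(x,1)$ grows at most polynomially in $L$. On $M^n$, and likewise on $M^n\times M^n$, the last term of (2.4) is therefore as small a multiple of the volume of the unit ball as we wish, once $L$ is large.

\section{Dimension Estimate and Volume Growth}

In this section $B(s)=B(o,s)$ and $V=|B(1)|$. We call $\varphi:M^n\to[-\infty,\infty)$ {\it $L$-admissible} if it is continuous, plurisubharmonic, smooth where it is finite, and
$$\varphi\le0\ \text{on }\overline{B(L)},\qquad\max_{\overline{B(1)}}\varphi\ge-1 .$$

\head{Lemma 3.1}{\sl There are constants $L_1,c>0$, depending only on $n$ and $\beta$, such that every $L_1$-admissible function $\varphi$ satisfies
$$|\{\varphi>-18\}\cap B(L_1)|\ge cV .$$}
\pf Put $L_1=L+7$, where $L$ will be chosen below. Define
$$G(y)=\min_{z\in\overline{B(L_1)}}\big(r(y,z)^2-\varphi(z)\big),\qquad F=\min\{G-18,0\}.$$
The function $G$ is continuous and nonnegative, and $G\le17$ on $B(3)$. If $y\in B(L+1)$ and $G(y)<18$, then any minimizing point $z$ lies in the open set
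$$Z=\{\varphi>-18\}\cap B(L_1).$$
Since $G\le r_z^2-\varphi(z)$ with equality at $y$, the estimates (2.1) and (2.2) give (2.3). We apply Proposition 2.2 with $r_0=3$. By Lemma 2.3 we can fix $L=L(n,\beta)$ so that $|\Gamma|\ge cV$.

Define $T_t(z)=\exp_z(-\frac t2\nabla\varphi(z))$ on $Z$. Let $y\in\Gamma$, let $z$ be a minimizing point, and let $\gamma:[0,1]\to M^n$ be a minimizing geodesic from $z$ to $y$. It minimizes $\int_0^1|\sigma'|^2-\varphi(\sigma(0))$ among curves $\sigma$ which start near $z$ and end at $y$. The first variation gives $\gamma(t)=T_t(z)$. The Jacobi tensor $Y(t)=dT_t(z)$ satisfies
$$Y(0)=I,\qquad Y'(0)=-\tfrac12\Hess\varphi .$$
It is invertible for $t<1$. Indeed, if $\xi\ne0$ and $Y(t_0)\xi=0$ with $t_0<1$, then $Y\xi$, extended by zero after $t_0$, would be a null field of the nonnegative second variation with a corner. This is impossible.

Suppose that $Y(1)$ is invertible too. Then the formula
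$$h(T_1(z'))=\tfrac14|\nabla\varphi(z')|^2-\varphi(z'),\qquad z'\text{ near }z,$$
defines an upper support $h$ of $G$ at $y$. The first variation formula gives $\nabla h(T_1(z'))=2\partial_tT_t(z')|_{t=1}$, so $\Hess h=2S(1)$ at $y$. Since $y\in\Gamma$, we have $Q(1)\ge-N/2$. Since $\varphi$ is plurisubharmonic, we have $Q(0)\le0$. Lemma 2.1(i) now gives $|\det dT_1(z)|\le C$. This bound is trivial when $Y(1)$ is singular.

Thus $\Gamma$ is contained in the image under $T_1$ of $\{z\in Z:|\det dT_1(z)|\le C\}$. The area formula gives $cV\le|\Gamma|\le C|Z|$.\done
\vskip 0.3cm

We call a pair $(x,z)$ {\it regular} if $z$ is not in the cut locus of $x$ and
$$dd^cr_x^2\ge-\omega\ \text{ at }z,\qquad dd^cr_z^2\ge-\omega\ \text{ at }x .$$
This notion is symmetric in $x$ and $z$. When $z$ is not in the cut locus of $x$, we write $\sigma_t(x,z)$, $0\le t\le1$, for the minimizing geodesic from $x$ to $z$. Control at both ends of the geodesic is what produces the Euclidean exponent.

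\head{Lemma 3.2}{\sl Let $(x,z)$ be regular, and let $Y$ be the Jacobi tensor along $\sigma_t(x,z)$ with $Y(0)=0$ and $Y'(0)=I$. Then
$$ct^{2n}\le\det Y(t)\le Ct^{2n},\qquad0<t\le1 .$$}
\pf We have $Q(1/2)\le4N$ by Lemma 2.1(ii), and $Q(1)\ge-N/2$ by regularity. By Lemma 2.1(i), $\det Y(t)$ is comparable to $\det Y(1/2)$ on $[1/2,1]$.

Let $W$ be the Jacobi tensor with $W(0)=I$ and $W(1)=0$. The same argument on the reversed geodesic shows that $\|W^{\pm1}\|\le C$ on $[0,1/2]$. On this interval
$$Y(t)=W(t)\int_0^t\big(W(s)^TW(s)\big)^{-1}ds,$$
because both sides solve the Jacobi equation with the same initial data. The integral is a symmetric matrix between $ctI$ and $CtI$. This proves the estimate on $(0,1/2]$, and hence on $(0,1]$.\done
\vskip 0.3cm

The Jacobian of $\exp_x$ at $\exp_x^{-1}z$ is $\det Y(1)$, and that of the injective map $z\mapsto\sigma_t(x,z)$ is $\det Y(t)/\det Y(1)$. Let $Z\subset B(x,R)$ be a Borel set such that $(x,z)$ is regular for all $z\in Z$. Lemma 3.2 then gives
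$$|Z|\le CR^{2n},\qquad|\sigma_t(x,Z)|\ge ct^{2n}|Z|.\eqno(3.1)$$
Interchanging the ends, we also have, for each fixed $z$ and each Borel function $e\ge0$,
$$\int_{\{x:\,(x,z)\text{ regular}\}}e(\sigma_s(x,z))\,dx\le C\int_{M^n}e,\qquad0\le s\le\tfrac12.\eqno(3.2)$$

\head{Lemma 3.3}{\sl There are constants $L_2,A\ge1$ and $c>0$, depending only on $n$ and $\beta$, with the following property. For every $L_2$-admissible function $\varphi$ there is a Borel set $P\subset B(L_2)\times B(L_2)$ of regular pairs such that $|P|\ge cV^2$ and
$$\varphi(x)>-A,\qquad r(x,z)^2<A\qquad\text{for all }(x,z)\in P .$$}
\pf Put $A=4L_1^2+18$. On $M^n\times M^n$, with base point $(o,o)$, consider the continuous function
$$F(x,z)=\min\{r(x,z)^2-\varphi(x)-A,\ 0\}.$$
Take $r_0=2L_1$ and $L_2=L+1$, with $L\ge L_1$ to be chosen. Then $-A\le F\le0$ on the ball of radius $L+1$. By Lemma 3.1, the set $\{F<0\}$ meets the ball of radius $r_0$ in volume at least $cV^2$.

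At a point where $F<0$, the inequality (2.2) provides the upper support
$$h(x',z')=2r_p(x')^2+2r_p(z')^2-\varphi(x')-A .$$
Let $\ell$ be $a^{-1}$ times the sum of the functionals $\tr_v$ on the two factors. Since $dd^c\varphi\ge0$, the estimate (2.1) shows that (2.3) holds with $\Lambda=18N/a$. By Proposition 2.2 and Lemma 2.3, we have $|\Gamma|\ge cV^2$ for a suitable $L=L(n,\beta)$.

Remove from $\Gamma$ the closed null set of pairs of cut points, and call the remainder $P$. Near a point of $P$ the function $F$ is smooth, so it is its own upper support. We restrict the inequality $\omega+dd^cF\ge0$ to each factor and use $dd^c\varphi\ge0$ again. This shows that the pair is regular. The other two inequalities follow from $F<0$ and $\varphi\le0$.\done
\vskip 0.3cm

We can now prove the first two theorems.

\head{Proof of Theorem 1.3}

The doubling property follows from Lemma 2.3. The base point and the scale are arbitrary, so it remains to show that $V\le C$. Apply Lemma 3.3 with $\varphi=0$. By (3.1), each slice $\{z:(x,z)\in P\}$ has volume at most $C$. Therefore
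$$cV^2\le|P|\le C|B(L_2)|\le CV,$$
which proves the theorem.\done

\head{Proof of Theorem 1.2}

Fix $L=L_2+\sqrt A+2$. Let $\mathcal V\subset\OO_d(M^n)$ be a subspace of finite dimension $k\ge1$, and put
$$D=\log k+(2d+2)\log L\ge1 .$$

We first choose a scale. Let $\|f\|_j=\sup_{B(L^j)}|f|$. By John's ellipsoid theorem there are Hermitian norms on $\mathcal V$ with $\|f\|_j\le|f|_j\le\sqrt k\,\|f\|_j$. The growth condition shows that the determinant of $|\cdot|_j^2$ relative to $|\cdot|_0^2$ is $O(L^{2jkd})$ as $j\to\infty$. Hence, for some $j$, the eigenvalues $\lambda_i$ of $|\cdot|_{j+1}^2$ relative to $|\cdot|_j^2$ have product at most $L^{2k(d+1)}$. Each $k\lambda_i$ is at least $1$, so at least half of the eigenvalues satisfy $k\lambda_i\le(kL^{2d+2})^2$. The corresponding eigenvectors span a subspace $\mathcal W$ of dimension $m\ge k/2$, on which
$$\|f\|_{j+1}\le kL^{2d+2}\|f\|_j=e^D\|f\|_j.\eqno(3.3)$$
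We rescale the metric so that the radius $L^j$ becomes $1$.

We next choose a basis of $\mathcal W$. The balancing theorem ([5], [13, Section 2.2]; see also [20, Section 4]) states the following. If a probability measure $\nu$ on $\mathbb P^{m-1}$ gives mass zero to every hyperplane, then after a linear change of coordinates $\int\xi\xi^*|\xi|^{-2}\,d\nu(\xi)=I/m$. A nonzero holomorphic function vanishes only on a null set. So $\mathcal W$ has a basis $\mathbf f=(f_1,\dots,f_m)$ such that, for every unit vector $\xi\in\C^m$,
$$\frac1{|B(L)|}\int_{B(L)}\frac{|\langle\mathbf f(y),\xi\rangle|^2}{|\mathbf f(y)|^2}\,dy=\frac1m.\eqno(3.4)$$
Normalize so that $\sup_{B(L)}|\mathbf f|=1$, and put $\varphi=D^{-1}\log|\mathbf f|$. Applying (3.3) to the functions $\langle\mathbf f,\xi\rangle$ gives $\sup_{B(1)}|\mathbf f|\ge e^{-D}$. Thus $\varphi$ is $L$-admissible. Let $P$ be the set of pairs given by Lemma 3.3.

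Put $U=B(L-1)\cap\{\varphi>-A-1\}$. Let $e=\Delta\varphi+|\nabla\varphi|^2$ on $U$, and $e=0$ elsewhere. We claim that
$$\int_{M^n}e\le CV.\eqno(3.5)$$
Let $w=\max\{\varphi+A+2,0\}$. Let $\chi$ be a cutoff supported in $B(L)$, with $\chi=1$ on $B(L-1)$ and $|\nabla\chi|\le2$. Integration by parts gives
\begin{align*}
\int\chi^2w^2\Delta\varphi+2\int\chi^2w|\nabla\varphi|^2&=-2\int\chi w^2\langle\nabla\chi,\nabla\varphi\rangle\\
&\le\int\chi^2w|\nabla\varphi|^2+\int w^3|\nabla\chi|^2 .
\end{align*}
We have $\Delta\varphi\ge0$, $w\ge1$ on $U$, and $w\le A+2$ on $B(L)$. With Lemma 2.3 this proves (3.5).

By (3.2) and (3.5), for $0<t\le1/2$,
$$\int_P\Big(\frac1t\int_0^te(\sigma_s(x,z))\,ds\Big)dx\,dz\le CV^2 .$$
Recall that $|P|\ge cV^2$. So there is a constant $b=b(n,\beta)\ge1$, independent of $t$, such that
$$\int_0^te(\sigma_s(x,z))\,ds\le bt\eqno(3.6)$$
on a subset of $P$ of at least half its measure. We take
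$$t=\frac1{2\sqrt{bAD}}.$$
By Fubini's theorem there are a point $x$ and a Borel set $Z$ with $|Z|\ge cV$, such that $(x,z)$ belongs to $P$ and satisfies (3.6) for every $z\in Z$.

Fix $z\in Z$ and consider the segment $\sigma_s(x,z)$, $0\le s\le t$. It lies in $B(L-1)$ and has speed at most $\sqrt A$. As long as it remains in $U$, the variation of $\varphi$ along it is at most $t\sqrt{bA}\le1/2$, by (3.6) and Cauchy--Schwarz. Since $\varphi(x)>-A$, the whole segment lies in $U$.

Give $\mathbb P^{m-1}$ the Fubini--Study metric whose distance is the angle between complex lines. Its K\"ahler form pulls back under $[\mathbf f]$ to $\frac D2dd^c\varphi\le\frac D2(\Delta\varphi)\omega$. Using (3.6) again, we see that the image of the segment has length at most $t\sqrt{bAD}=1/2<\pi/4$. Hence, with $\xi=\mathbf f(x)/|\mathbf f(x)|$, the integrand in (3.4) is at least $1/2$ on $\sigma_t(x,Z)$. By (3.1) and Lemma 2.3,
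$$\frac1m\ge\frac{|\sigma_t(x,Z)|}{2|B(L)|}\ge ct^{2n}\ge cD^{-n}.$$
Therefore $k\le C(1+d+\log k)^n$. Since $(\log k)^n=o(k)$, this implies $k\le C(1+d)^n$. As $\mathcal V$ was arbitrary, the theorem follows.\done
\vskip 0.4cm

We close this section with examples, for $n\ge2$ and $\beta\ne0$, which satisfy (1.1) although neither $\Ric$ nor $H$ is bounded below. For a unit vector in $\C\oplus\C^{n-1}$, let $x$ and $y$ be the squared lengths of its two components. For any real numbers $a_1,a_2,a_3$ there is an algebraic K\"ahler curvature tensor with
$$H=a_1x^2+4a_2xy+a_3y^2,\qquad\Ric=(a_1+(n-1)a_2)x+(a_2+\tfrac n2a_3)y .$$
If $(1+\beta)a_1+(n-1)a_2>0$ and $a_3$ is large, then $\Ric+\beta H>0$. This is compatible with $a_1<0$. For other choices of the parameters it is compatible with $a_1+(n-1)a_2<0$.

Start from a complete metric on $\C^n$ with positive bisectional curvature, such as Cao's soliton [7]. It has $\Ric+\beta H>0$. We can insert any of the above tensors $R_1$ at a point $p$ by a logarithmic cutoff, as in the local flexibility lemma [2]. In normal coordinates $z$ at $p$, add $\chi\Pi$ to the K\"ahler potential. Here $\Pi$ is the real polynomial of bidegree $(2,2)$ which changes the curvature $R(p)$ into $R_1$. The cutoff $0\le\chi\le1$ equals $1$ near $p$, has small support, and has $|z|^i|\nabla^i\chi|$ small for $1\le i\le4$. The new metric is $C^1$-close to the old one. On the support of $\chi$ its curvature is uniformly close to $(1-\chi)R(p)+\chi R_1$, so $\Ric+\beta H$ stays positive. Inserting larger and larger multiples of both kinds of tensors along a discrete sequence of points gives the examples.

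\section{Liouville Theorem and Applications}

Theorem 1.4 will follow from the volume bound and an integral gradient estimate. Under (1.1), the Bochner formula involves an operator which is not in divergence form. We integrate it by parts with the help of the closed form $\sqrt{-1}df\wedge d\bar f$. A similar device was used on compact manifolds by Zhang and Zhang [22].

\head{Lemma 4.1}{\sl Let $f$ be holomorphic on $B(x,2R)$ with $|f|\le K$. Then for every integer $q\ge4$,
$$\int_{B(x,R)}|\nabla f|^{2q}\le C(n,\beta,q)\Big(\frac KR\Big)^{2q}V(x,2R).$$}
\pf In this proof the constants may depend on $q$. Put $\eta=\sqrt{-1}df\wedge d\bar f$ and $w=\tr\eta=|\nabla f|^2$. Where $w>0$, let $v$ be a unit vector orthogonal to $\ker df$. Define
$$\Theta=n(1+\beta)\,w\,\omega^{n-1}-n(n-1)\beta\,\eta\wedge\omega^{n-2},$$
where the last term is absent if $n=1$. For every real $(1,1)$-form $\theta$,
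$$\theta\wedge\Theta=w\,(\tr_v\theta)\,\omega^n,\qquad d\Theta=n(1+\beta)\,dw\wedge\omega^{n-1}.\eqno(4.1)$$
Also $\Theta=0$ where $w=0$.

Since $df$ is a holomorphic section of the cotangent bundle, $(dd^c\log w)(v')$ is at least twice the bisectional curvature of $v'$ and $v$, for every unit vector $v'$. Thus (1.1) gives $\tr_vdd^c\log w\ge0$ where $w>0$. Hence, on the whole ball,
$$(w\,dd^cw-dw\wedge d^cw)\wedge\Theta\ge0 .$$
Multiply by $\chi^2w^{q-3}$, where $\chi$ has compact support, and integrate by parts. By (4.1),
\begin{multline*}
(q-1)\int\chi^2w^{q-3}dw\wedge d^cw\wedge\Theta+(1+\beta)\int\chi^2w^{q-2}|\nabla w|^2\omega^n\\
\le-2\int\chi w^{q-2}d\chi\wedge d^cw\wedge\Theta .
\end{multline*}
The first integral is nonnegative, $1+\beta>0$, and $|\Theta|\le Cw$. So Cauchy--Schwarz gives
$$\int\chi^2w^{q-2}|\nabla w|^2\le C\int w^q|\nabla\chi|^2.\eqno(4.2)$$

Let $\zeta\ge0$ be a cutoff supported in $B(x,2R)$, with $\zeta=1$ on $B(x,R)$ and $|\nabla\zeta|\le2/R$. Put $I=\int(\zeta^2w)^q$. Taking $\chi=\zeta^{q+1}$ in (4.2), we get
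$$\int\zeta^{2q+2}w^{q-2}|\nabla w|^2\le CR^{-2}I .$$
Since $f$ is harmonic, another integration by parts gives
\begin{align*}
I&\le CK\int w^{1/2}\big(R^{-1}\zeta^{2q-1}w^{q-1}+\zeta^{2q}w^{q-2}|\nabla w|\big)\\
&\le\frac{CK}R\,I^{1/2}\Big(\int(\zeta^2w)^{q-1}\Big)^{1/2}.
\end{align*}
By H\"older's inequality, $I\le CK^2R^{-2}I^{1-1/q}V(x,2R)^{1/q}$. This proves the lemma.\done

\head{Proof of Theorem 1.4}

Let $f\in\OO_d(M^n)$ with $d<1$. Choose an integer $q\ge4$ with $q(1-d)>n$. By Lemma 4.1 and Theorem 1.3,
$$\int_{B(o,R)}|\nabla f|^{2q}\le C(f,n,\beta,q)\,R^{2n-2q(1-d)}\quad\text{for }R\ge1 .$$
Letting $R\to\infty$ shows that $f$ is constant.\done
\vskip 0.4cm

We end with two consequences of Theorems 1.2 and 1.3.

\head{Proposition 4.2}{\sl Let $M^n$ be a complete K\"ahler manifold satisfying (1.1). Then any $n+1$ holomorphic functions of polynomial growth on $M^n$ are algebraically dependent. Every finitely generated subgroup of $\pi_1(M^n)$ has polynomial growth of degree at most $2n$ and is virtually nilpotent.}
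\pf If $n+1$ functions in $\OO_d(M^n)$ were algebraically independent, their monomials would give $\dim_\C\OO_{jd}(M^n)\ge\binom{n+1+j}{n+1}$ for all $j$. This contradicts Theorem 1.2.

The universal cover of $M^n$ also satisfies (1.1). A word of length at most $j$ in finitely many deck transformations moves a base point by a distance $O(j)$, and the translates of a small ball about that point are disjoint. As in Milnor's argument [18], Theorem 1.3 then bounds the number of such group elements by $O(j^{2n})$. By Gromov's theorem [14], a finitely generated group of polynomial growth is virtually nilpotent.\done

\end{document}
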